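\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Pq}{\mathcal{P}_q}
\newcommand{\Pc}{\mathcal{P}_1}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}

\title{Ext-groups between quantum Frobenius twists via the norm map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Deturck's formula for the Ext-groups between quantum
Frobenius twists of strict polynomial functors, in characteristic zero or larger
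than the degree. The quantum de Rham complex and its Cartier isomorphism are
replaced by one map, the norm from the symmetric to the divided power. The same
map gives his formula for additive functors in small characteristic.
\end{abstract}

\section{Introduction}

Let $\K$ be a field containing a primitive $\ell$-th root of unity $q$, with
$\ell>1$ odd. The quantum Frobenius morphism $S_q(n,d\ell)\to S_1(n,d)$ turns
modules over a classical Schur algebra into modules over a quantum one. In
functorial terms, it sends an object $F$ of the category $\Pc$ of strict
polynomial functors \cite{FS} to an object $F^{(1)_q}$ of the category $\Pq$ of
quantum polynomial functors \cite{HY}.

\begin{problem}\label{problem}
Compute $\Ext^*_{\Pq}(F^{(1)_q},G^{(1)_q})$ in terms of $F$ and $G$.
\end{problem}

Deturck solved this problem when the characteristic is zero or exceeds the
degree. To state his answer, let $I$ be the identity functor. For a finite
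dimensional graded vector space $E$, let the multiplicative group act on $E^j$
with weight $j$, and let $G^k(E\otimes I)$ be the summand of weight $k$ of the
functor $V\mapsto G(E\otimes V)$, see \cite[section 2.5]{Touze}. Our aim is a
simpler proof of the following result, which is \cite[theorem 1.3]{D1}.

\begin{theorem}[Deturck]\label{main}
The Yoneda algebra $E_1=\Ext^*_{\Pq}(I^{(1)_q},I^{(1)_q})$ is isomorphic to
$\K[e]/\langle e^\ell\rangle$, with $e$ in degree $2$. Moreover, when $d!$ is
invertible in $\K$, there are isomorphisms
\[
\Ext^k_{\Pq}(F^{(1)_q},G^{(1)_q})\simeq\Hom_{\Pc}\bigl(F,G^k(E_1\otimes I)\bigr),
\]
natural in the homogeneous strict polynomial functors $F$ and $G$ of degree $d$.
\end{theorem}

\begin{example}
If $d!$ is invertible, $S^d$ represents evaluation on $\K$. Hence
$\Ext^*_{\Pq}(S^{d\,(1)_q},G^{(1)_q})\simeq G(E_1)$ for every $G$ of degree $d$.
\end{example}

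The proof in \cite{D1} is modelled on that of Friedlander and Suslin. It builds
a quantum de Rham complex from the coproducts of the quantum symmetric and
exterior algebras. A homotopy formula and a $q$-Leibniz rule lead to a Cartier
isomorphism, and then to the homology of the subcomplex of Koszul kernels. This
subcomplex gives the dimensions of $E_1$ and the case of tensor powers, and the
de Rham complex gives the product of $E_1$. The later approach by Troesch
complexes \cite{D2} is carried out for $\ell=3$, and it takes the case of tensor
powers from \cite{D1} to obtain naturality.

None of these constructions is needed here. We define $e$ as the class of the
exact sequence
\[
0\to I^{(1)_q}\to S^\ell_q\xrightarrow{\ \nu\ }\Gamma^\ell_q\to I^{(1)_q}\to 0,
\]
where $\nu$ is induced by the symmetrizer of the Hecke algebra. The functor
$S^\ell_q$ is injective, and the usual Koszul complex shows that
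$\Ext^*(I^{(1)_q},\Gamma^\ell_q)$ is concentrated in degree $2\ell-2$. So
multiplication by $e$ is bijective away from this degree. Since $q$-Schur
algebras have finite global dimension, this determines both the dimensions and
the product of $E_1$. The reader may compare with the computation of the
cohomology of $\mathbb{CP}^{\ell-1}$ by the Gysin sequence. The second statement
of theorem \ref{main} is then read off the $d$-th tensor power of an injective
coresolution of $I^{(1)_q}$, which never has to be made explicit.

Several ingredients are borrowed. For $q=1$ and $\ell=\operatorname{char}\K$,
the sequence above is a well-known representative of the degree $2$ class of
\cite{FS}. Shifting dimensions along a Koszul complex by means of Pirashvili's
lemma comes from \cite{FLS,FS}, and the proof of that lemma by weights is the one
of \cite[lemma 6.1]{D1}. Section \ref{sec:tensor} keeps the reduction to tensor
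powers used in \cite{Chalupnik,D1}, together with the weight count and the signed
braiding of \cite[lemma 6.5, corollary 6.7]{D1}. No result of \cite{D1,D2} is
assumed. We quote only the general facts listed in section \ref{sec:functors}
and the Koszul property of skew polynomial rings.

The proof of theorem \ref{main} is complete at the end of section \ref{sec:ext}.
In the last section we show that the norm map also gives the second result of
\cite{D1}, theorem 1.5 there, which we state with the indices of
\cite[theorem 7.8]{D1}. In characteristic $p>0$, let $G^{(r)}$ be the $r$-th
classical Frobenius twist of $G$, and let $G^{(s)_q}=(G^{(s-1)})^{(1)_q}$.

\begin{theorem}[Deturck]\label{small}
Let $\K$ have characteristic $p>0$, and let $r\ge0$, $s\ge1$. The space
$E_s=\Ext^*_{\Pq}(I^{(s)_q},I^{(s)_q})$ has dimension one in the degrees $2i$
with $0\le i<p^{s-1}\ell$, and is zero in the other degrees. For $G\in\Pc$
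homogeneous of degree $p^r$,
\[
\Ext^k_{\Pq}(I^{(r+s)_q},G^{(s)_q})\simeq
\bigoplus_{p^ri+j=k}E_s^i\otimes\Ext^j_{\Pc}(I^{(r)},G).
\]
\end{theorem}

We do not address \cite[conjecture 1.7]{D1}, which predicts the answer to
problem \ref{problem} for all functors in all characteristics.

\section{Quantum polynomial functors and the Frobenius twist}\label{sec:functors}

Let $V_n=\K^n$, with basis $e_1,\dots,e_n$. The generator $T_j$ of the Hecke
algebra acts on the factors $j$ and $j+1$ of $V_n^{\otimes N}$ by the symmetric
matrix
\[
R(e_a\otimes e_b)=
\begin{cases}
e_b\otimes e_a & \text{if } a<b,\\
q\,e_a\otimes e_a & \text{if } a=b,\\
e_b\otimes e_a+(q-q^{-1})\,e_a\otimes e_b & \text{if } a>b.
\end{cases}
\]
An object $X$ of $\Pq^N$ is a linear functor $V_n^{\otimes N}\mapsto X(n)$ from
the category formed by these Hecke modules to finite dimensional vector spaces,
and $\Pq=\bigoplus_N\Pq^N$. The space $X(n)$ is the direct sum of weight spaces
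$X_\alpha$, indexed by the compositions $\alpha$ of $N$ in $n$ parts.

The $T_j$ are endomorphisms of the functor
$I^{\otimes N}:n\mapsto V_n^{\otimes N}$. We write
$\pi:I^{\otimes N}\to S^N_q$ for the quotient by the sum of the images of the
$T_j-q$. The algebra $S^*_q(n)$ is the skew polynomial ring with relations
$e_be_a=q\,e_ae_b$ for $a<b$. The monomials
$e^\alpha=e_1^{\alpha_1}\cdots e_n^{\alpha_n}$ form a basis of it, and
$e^\alpha$ has weight $\alpha$. We use four standard facts.

\begin{itemize}
\item[(P1)] For $n\ge N$, the functor $X\mapsto X(n)$ is an equivalence from
$\Pq^N$ to the finite dimensional $S_q(n,N)$-modules \cite[theorem 4.7]{HY}. The
algebra $S_q(n,N)$ is quasi-hereditary, and its simple modules are determined by
their highest weights \cite[chapter 11]{PW}, \cite{Donkin}. In particular
$\Pq^N$ has finite global dimension \cite{DR}.

\item[(P2)] The pointwise tensor product of $\Pq$ has a braiding
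$R_{X,Y}:X\otimes Y\to Y\otimes X$, with $R_{I,I}=R$. Transposition defines an
exact duality $X\mapsto X^\#$, which preserves tensor products and the dimensions
of weight spaces \cite[sections 3 and 5]{HY}. By (P1), simple objects are
self-dual.

\item[(P3)] The functors
$S^\alpha_q=S^{\alpha_1}_q\otimes\cdots\otimes S^{\alpha_n}_q$ are injective,
every object embeds in a finite direct sum of them, and
$\dim\Hom(X,S^\alpha_q)=\dim X_\alpha$
\cite[theorem 4.7, corollary 4.10, proposition 6.4]{HY}.

\item[(P4)] The formula $x_{ab}\mapsto x_{ab}^\ell$ embeds the coordinate
bialgebra of matrices in that of quantum matrices, and the quantum Frobenius
morphism is the transpose of this embedding
\cite[section 7.2, theorem 11.7.1]{PW}. Hence the twist
$-^{(1)_q}:\Pc^d\to\Pq^{d\ell}$, which leaves vector spaces and linear maps
unchanged, is exact and fully faithful, preserves simple objects and tensor
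products, and multiplies weights by $\ell$.
\end{itemize}

The first three facts also hold for $q=1$, in which case we drop the index of
$S^\alpha_q$, and we have $\End_{\Pc}(I^{\otimes d})=\K\Sy_d$
\cite[chapter 6]{Green}. We omit the category from $\Hom$ and $\Ext$ when it is
clear, and $\Ext^i=0$ for $i<0$.

Put $J=I^{(1)_q}$. This functor is simple, and (P3) provides an embedding
$\varphi:J\to S^\ell_q$. Since morphisms preserve weights, $\varphi(e_a)$ is a
non-zero multiple of $e_a^\ell$.

\section{The Koszul complex and the norm sequence}\label{sec:complexes}

\subsection{The Koszul complex}

Let $\Lambda^i_q\subset I^{\otimes i}$ be the intersection of the images of the
$T_j-q$, with $\Lambda^1_q=I$. For $N\ge1$, the inclusions
$\Lambda^i_q\subset I\otimes\Lambda^{i-1}_q$ and the product of $S^*_q$ define a
sequence
\begin{equation}\label{koszul}
0\to\Lambda^N_q\to S^1_q\otimes\Lambda^{N-1}_q\to\cdots\to
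S^{N-1}_q\otimes\Lambda^1_q\to S^N_q\to0 .
\end{equation}
Its value at $n$ is the part of degree $N$ of the Koszul complex of the quadratic
algebra $S^*_q(n)$. It is exact, because a quadratic algebra with a PBW basis is
Koszul \cite[theorem 5.3]{Priddy}. As $S^*_q(n)$ has Hilbert series $(1-t)^{-n}$,
Euler characteristics give $\dim\Lambda^i_q(n)=\binom ni$. Thus $\Lambda^N_q(N)$
is a line, and $\Lambda^N_q$ is simple by (P1).

\subsection{The norm sequence}

Let $\Gamma^N_q=(S^N_q)^\#$, write $|w|$ for the length of a permutation $w$, and
consider the symmetrizer
\[
x=\sum_{w\in\Sy_N}q^{|w|}\,T_w\in\End(I^{\otimes N}).
\]
We identify $I^{\otimes N}$ with its dual by the standard basis. Then
$T_w^\#=T_{w^{-1}}$ because $R$ is symmetric, so $x^\#=x$. Moreover
$xT_j=T_jx=qx$. Hence $x=\pi^\#\nu\pi$ for a unique morphism
$\nu:S^N_q\to\Gamma^N_q$, the \emph{norm}, and $\nu^\#=\nu$. Setting
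$Z_N=\ker\nu$, we get an exact sequence
\begin{equation}\label{norm}
0\to Z_N\to S^N_q\xrightarrow{\ \nu\ }\Gamma^N_q\to Z_N^\#\to0 .
\end{equation}

\begin{lemma}\label{kernel}
The space $Z_N(n)$ is spanned by the monomials $e^\alpha$ of degree $N$ with
$\alpha_a\ge\ell$ for some $a$. In particular $Z_\ell\simeq J\simeq Z_\ell^\#$.
\end{lemma}

\begin{proof}
The weight spaces of $S^N_q$ are lines, so we have to decide when $x$ kills
$v=e_1^{\otimes\alpha_1}\otimes\cdots\otimes e_n^{\otimes\alpha_n}$. If $w$ lies
in the Young subgroup $\Sy_\alpha$, then $T_wv=q^{|w|}v$. If $u$ runs over the
shortest representatives of $\Sy_N/\Sy_\alpha$, the $T_uv$ are the distinct
rearrangements of the tensor $v$. So $xv$ is the non-zero vector
$\sum_uq^{|u|}T_uv$ multiplied by
\[
\sum_{w\in\Sy_\alpha}q^{2|w|}
=\prod_{a=1}^n\prod_{i=1}^{\alpha_a}\bigl(1+q^2+\cdots+q^{2(i-1)}\bigr).
\]
The factor of index $i$ vanishes exactly when $\ell$ divides $i$, which proves
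the first statement. It follows that $Z_\ell$ is the image of $\varphi$. It is
simple, hence self-dual.
\end{proof}

\section{Application to Ext-groups}\label{sec:ext}

\subsection{The Yoneda algebra}\label{sec:yoneda}

We call a homogeneous functor \emph{additive} if each of its weights has only one
non-zero part. The functor $J$ is an example. By a \emph{product} we mean a
tensor product of two homogeneous functors of positive degrees. The first part of
the next lemma is Pirashvili's vanishing lemma.

\begin{lemma}\label{shift}
Let $A$ be additive. Then $\Ext^*(A,M)=0$ for every product $M$. If
$0\to X\to M_1\to\cdots\to M_k\to Y\to0$ is exact, $X$ is simple and the $M_j$
are products, then for all $i\in\mathbb Z$,
\[
\Ext^i(A,Y)\simeq\Ext^{i+k}(A,X)\simeq\Ext^{i+2k}(A,Y^\#).
\]
\end{lemma}

\begin{proof}
Coresolve the two factors of $M$ by sums of functors $S^\alpha_q$, and take the
tensor product. This coresolves $M$ by sums of functors $S^\beta_q$, where
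$\beta$ has at least two non-zero parts, and $\Hom(A,S^\beta_q)=0$ by (P3). The
first isomorphism follows by dimension shifting. The second follows in the same
way from the dual exact sequence, since $X^\#\simeq X$.
\end{proof}

\begin{proposition}\label{gysin}
Let $A$ be additive of degree $N$, and let $i\ge0$. The Yoneda product with the
class of \eqref{norm},
\[
\Ext^i(A,Z_N^\#)\to\Ext^{i+2}(A,Z_N),
\]
is injective if $i\ne2N-2$ and surjective if $i\ne2N-3$.
\end{proposition}

\begin{proof}
Let $L$ be the image of $\nu$. Up to a sign, our map is the connecting morphism
$\partial$ of the exact sequence
\[
\Ext^i(A,\Gamma^N_q)\to\Ext^i(A,Z_N^\#)\xrightarrow{\ \partial\ }
\Ext^{i+1}(A,L)\to\Ext^{i+1}(A,\Gamma^N_q),
\]
followed by the connecting morphism $\Ext^{i+1}(A,L)\to\Ext^{i+2}(A,Z_N)$. The
latter is bijective because $S^N_q$ is injective. Lemma \ref{shift}, applied to
\eqref{koszul}, gives $\Ext^j(A,\Gamma^N_q)\simeq\Ext^{j-2N+2}(A,S^N_q)$, which
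is zero for $j\ne2N-2$. The result follows.
\end{proof}

\begin{theorem}\label{algebra}
Let $e\in E_1^2=\Ext^2(J,J)$ be the class of \eqref{norm} for $N=\ell$. Then
$E_1=\K[e]/\langle e^\ell\rangle$.
\end{theorem}

\begin{proof}
Apply proposition \ref{gysin} to $A=J$. If $i$ is odd or $i>2\ell-2$, all the
maps
\[
E_1^i\xrightarrow{\ e\ }E_1^{i+2}\xrightarrow{\ e\ }E_1^{i+4}
\xrightarrow{\ e\ }\cdots
\]
are injective. These groups are eventually zero by (P1), so $E_1^i=0$. Finally
$E_1^0=\K$, and $e:E_1^i\to E_1^{i+2}$ is bijective for $i=0,2,\dots,2\ell-4$.
\end{proof}

\subsection{Tensor powers and the general formula}\label{sec:tensor}

Let $\tau_i\in\Sy_d=\Sy_d\cdot\Id\subset\End_{\Pc}(I^{\otimes d})$ exchange the
factors $i$ and $i+1$. After twisting, $\Sy_d$ acts on $J^{\otimes d}$.

\begin{lemma}\label{flip}
The braiding $R_{J,J}$ is equal to $\tau_1^{(1)_q}$.
\end{lemma}

\begin{proof}
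Since the twist is full, $R_{J,J}=a\Id+b\,\tau_1^{(1)_q}$ for some scalars $a,b$.
The braiding of $I^{\otimes\ell}$ with itself is a composite of $\ell^2$
operators $T_j$. When it is applied to
$e_1^{\otimes\ell}\otimes e_2^{\otimes\ell}$, each of them replaces a pair
$e_1\otimes e_2$ by $e_2\otimes e_1$, so the result is
$e_2^{\otimes\ell}\otimes e_1^{\otimes\ell}$. Naturality with respect to $\pi$
and $\varphi$ gives $R_{J,J}(e_1\otimes e_2)=e_2\otimes e_1$. Thus $a=0$ and
$b=1$.
\end{proof}

\begin{proposition}\label{tensor}
In any characteristic, there is a graded isomorphism, natural in $F\in\Pc^d$,
\[
E_1^{\otimes d}\otimes\Hom_{\Pc}(F,I^{\otimes d})\simeq
\Ext^*_{\Pq}(F^{(1)_q},J^{\otimes d}).
\]
It is $\Sy_d$-equivariant for the diagonal action on the left-hand side.
\end{proposition}

\begin{proof}
Let $Q$ be a coresolution of $J$ by finite sums of functors $S^\alpha_q$, the
$\alpha$ being compositions of $\ell$ with positive parts. The complex
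$C=\Hom(J,Q)$ has cohomology $E_1$, and $Q^{\otimes d}$ is an injective
coresolution of $J^{\otimes d}$. Consider the chain map, natural in $F$,
\begin{align*}
\theta:C^{\otimes d}\otimes\Hom(F,I^{\otimes d})&\to\Hom(F^{(1)_q},Q^{\otimes d}),\\
c_1\otimes\cdots\otimes c_d\otimes f&\mapsto
(c_1\otimes\cdots\otimes c_d)\circ f^{(1)_q}.
\end{align*}
It is a direct sum of maps indexed by the summands
$S^{\alpha^1}_q\otimes\cdots\otimes S^{\alpha^d}_q$ of $Q^{\otimes d}$. If some
$\alpha^j$ differs from $(\ell)$, it has a part not divisible by $\ell$, so the
source and the target are zero by (P3) and (P4). Otherwise the map is
$f\mapsto\varphi^{\otimes d}\circ f^{(1)_q}$. It is injective, and its source and
target both have dimension
$\dim F_{(1,\dots,1)}=\dim(F^{(1)_q})_{(\ell,\dots,\ell)}$. Hence $\theta$ is an
isomorphism of complexes, and we take its cohomology.

It remains to check equivariance. Define $b_i:Q^{\otimes d}\to Q^{\otimes d}$ on
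$Q^{s_1}\otimes\cdots\otimes Q^{s_d}$ as $(-1)^{s_is_{i+1}}$ times the braiding
of the factors $i$ and $i+1$. By naturality of the braiding and lemma \ref{flip},
$b_i$ is a chain map and, for $c_j\in C^{s_j}$,
\[
b_i\circ(c_1\otimes\cdots\otimes c_d)=(-1)^{s_is_{i+1}}
(c_1\otimes\cdots\otimes c_{i+1}\otimes c_i\otimes\cdots\otimes c_d)
\circ\tau_i^{(1)_q}.
\]
When every $c_j$ is the inclusion $J\to Q^0$, this says that $b_i$ lifts
$\tau_i^{(1)_q}$, so $b_i$ induces the action of $\tau_i$ on $\Ext$. When the
$c_j$ are cocycles of even degrees, it says that this action corresponds under
$\theta$ to the diagonal one. This is enough, since $E_1$ vanishes in odd
degrees.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The first statement is theorem \ref{algebra}. For the second, consider the two
linear functors from $\Pc^d$ to vector spaces
\[
\Phi_1(G)=\Ext^k_{\Pq}(F^{(1)_q},G^{(1)_q}),\qquad
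\Phi_2(G)=\Hom_{\Pc}(F,G^k(E_1\otimes I)).
\]
Since $(E_1\otimes I)^{\otimes d}=E_1^{\otimes d}\otimes I^{\otimes d}$ with the
diagonal action, proposition \ref{tensor} gives an isomorphism of
$\K\Sy_d$-modules $\Phi_1(I^{\otimes d})\simeq\Phi_2(I^{\otimes d})$, natural in
$F$. So it suffices to show that the evaluation maps
\[
\Hom(I^{\otimes d},G)\otimes_{\K\Sy_d}\Phi_i(I^{\otimes d})\to\Phi_i(G),
\qquad g\otimes y\mapsto\Phi_i(g)(y),
\]
which are natural in $F$ and $G$, are bijective. This is clear for
$G=I^{\otimes d}$, hence for the summands of finite sums of copies of
$I^{\otimes d}$. When $d!$ is invertible, every $G$ is such a summand. Indeed the
algebra $S_1(d,d)=\End_{\Sy_d}(V_d^{\otimes d})$ is then semisimple, and $G$
embeds in a finite sum of quotients $S^\alpha$ of $I^{\otimes d}$.
\end{proof}

\section{Additive functors in small characteristic}

Assume now that $\K$ has characteristic $p>0$. Fact (P4) and the proofs of
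sections \ref{sec:complexes} and \ref{sec:yoneda} remain valid without change for
$q=1$, $\ell=p$ and the classical Frobenius twist. We call this the
\emph{classical case}, and we allow it in the next two statements. Fix $r\ge0$
and put
\[
m=p^r,\qquad N=m\ell,\qquad A=(I^{(r)})^{(1)_q},\qquad
W=\Ext^*_{\Pq}(A,S^{m\,(1)_q}).
\]
The functors $I^{(r)}$ and $A$ are simple and additive. By (P3), the space
$\Hom(I^{(r)},S^m)$ is spanned by an embedding $\iota$.

\begin{lemma}\label{W}
The space $W$ has dimension one in the degrees $2mi$ with $0\le i<\ell$, and is
zero in the other degrees.
\end{lemma}

\begin{proof}
Since $q^\ell=1$, the elements $\varphi(e_1),\dots,\varphi(e_n)$ are central in
$S^*_q(n)$. They generate a polynomial algebra over which $S^*_q(n)$ is free, on
the monomials with all exponents less than $\ell$. So their ordinary Koszul
complex resolves the ideal they generate. By lemma \ref{kernel}, its part of
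degree $N$ is an exact sequence
\[
0\to\Lambda^{m\,(1)_q}\to S^\ell_q\otimes\Lambda^{m-1\,(1)_q}\to\cdots\to
S^{N-\ell}_q\otimes\Lambda^{1\,(1)_q}\to Z_N\to0 .
\]
The differentials are morphisms of $\Pq$, being built from the twists of the maps
$\Lambda^i\to I\otimes\Lambda^{i-1}$, from $\varphi$ and from the product of
$S^*_q$. The twist of the classical sequence \eqref{koszul} of degree $m$ has the
same simple first term and the same length, and it ends with $S^{m\,(1)_q}$.
Lemma \ref{shift}, applied to both sequences, gives
\[
W^j\simeq\Ext^{j+m-1}(A,\Lambda^{m\,(1)_q})\simeq\Ext^j(A,Z_N)
\simeq\Ext^{j+2m-2}(A,Z_N^\#).
\]
Proposition \ref{gysin} now provides maps $W^j\to W^{j+2m}$ for $j\ge0$, which
are injective if $j\ne2m(\ell-1)$ and surjective if $j$ is even. Since $W^0=\K$
and $W^j=0$ for large $j$, we conclude as in theorem \ref{algebra}.
\end{proof}

The last paragraph of the next proof is Giordano's argument \cite{Giordano},
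which is also used in \cite{D1}.

\begin{proposition}\label{onetwist}
For $G\in\Pc^m$, there is a graded isomorphism, natural in $G$,
\[
\Ext^*_{\Pc}(I^{(r)},G)\otimes W\simeq\Ext^*_{\Pq}(A,G^{(1)_q}).
\]
\end{proposition}

\begin{proof}
We use induction on $r$. The space $\Ext^*(I^{(r)},I^{(r)})$ vanishes in odd
degrees. For $r=0$ this holds because $I$ is injective. For $r>0$ it follows from
the classical case of lemma \ref{W} and of the proposition, for $r-1$ and
$G=I^{(r-1)}$.

Let $Q$ be the minimal injective coresolution of $I^{(r)}$. As $\End(S^m)=\K$,
the map $\iota$ is an injective hull. So $Q^0=S^m$, and the multiplicity of $S^m$
in $Q^i$ is $\dim\Ext^i(I^{(r)},I^{(r)})$. Every other indecomposable injective
is a summand of a product, by (P3). By lemmas \ref{shift} and \ref{W}, the first
page of the spectral sequence
\[
\Ext^j(A,(Q^i)^{(1)_q})\Longrightarrow\Ext^{i+j}(A,A)
\]
is therefore zero unless $i$ and $j$ are even. Hence all differentials vanish,
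and the edge map $\Ext^*(A,A)\to W$, $y\mapsto\iota^{(1)_q}\cdot y$, is onto.
Choose a graded linear section $\sigma$ of it.

Using the Yoneda product, set $\Psi_G(z\otimes w)=z^{(1)_q}\cdot\sigma(w)$ for
$z\in\Ext^*(I^{(r)},G)$ and $w\in W$. Since the twist is exact, $\Psi_G$ is
natural in $G$ and commutes with connecting morphisms. It is bijective for
$G=S^m$, because it sends $\iota\otimes w$ to $w$. For the other indecomposable
injectives, its source and target are zero by lemma \ref{shift}. The five lemma
and an induction on the injective dimension, which is finite by (P1), show that
$\Psi_G$ is bijective for all $G$.
\end{proof}

\begin{proof}[Proof of theorem \ref{small}]
Apply proposition \ref{onetwist} $s-1$ times in the classical case, and then once
in the quantum case. We obtain
$\Ext^*(I^{(r+s)_q},G^{(s)_q})\simeq\Ext^*(I^{(r)},G)\otimes U$, where by lemma
\ref{W} the graded space $U$ has Poincar\'e series
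\[
\left(\prod_{i=r}^{r+s-2}\frac{1-t^{2p^{i+1}}}{1-t^{2p^i}}\right)
\frac{1-t^{2p^{r+s-1}\ell}}{1-t^{2p^{r+s-1}}}
=\sum_{0\le i<p^{s-1}\ell}t^{2p^ri}.
\]
For $r=0$ and $G=I$, this computes $E_s$. For general $r$, it identifies $U$ with
$E_s$, with all degrees multiplied by $p^r$.
\end{proof}

\end{document}
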